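\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}

\title[Adams inequality on pinched Hadamard manifolds]{A short proof of the Adams inequality on pinched Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp Adams inequality of every order on Hadamard
manifolds of pinched negative curvature, a theorem of Bertrand and Sandeep. The
only geometric inputs are the classical comparison theorems for the volume
element and for the heat kernel. Odd orders are reduced to even ones by an
integration along geodesic rays, so no kernel is ever differentiated.
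\end{abstract}

\maketitle

\noindent MSC2020 Classification: {\em 46E35, 58J35.}\\
Keywords: {\em Adams inequality, Hadamard manifolds, heat kernel.}

\section{Introduction}

The subject of this note is the borderline Sobolev embedding on Hadamard
manifolds, that is, on complete simply connected Riemannian manifolds whose
sectional curvature is nonpositive. Throughout, $n$ is the dimension, $k$ is an
integer with $1\le k<n$, and
\[
p=\frac nk,\qquad q=\frac{p}{p-1}=\frac{n}{n-k}.
\]
We write $\nabla^k=\Delta^{k/2}$ for even $k$ and
$\nabla^k=\nabla\Delta^{(k-1)/2}$ for odd $k$.

On a bounded domain $\Omega\subset\R^n$, functions in $W_0^{1,n}(\Omega)$ are
exponentially integrable by the work of Poho\v{z}aev \cite{Po} and Trudinger
\cite{Tr}. The best exponent was found by Moser \cite{Mo}, and for higher
derivatives by Adams \cite{A}: the integral $\int_\Omega e^{\beta|u|^q}dx$ stays
bounded over all $u\in C_c^k(\Omega)$ with $\|\nabla^ku\|_p\le1$ exactly when
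$\beta$ does not exceed
\begin{equation}\label{beta}
\beta_0(k,n)=\frac n\omega\,\gamma_k^{\,q},\qquad
\gamma_k=\begin{cases}
2^k\pi^{n/2}\,\Gamma(\frac k2)/\Gamma(\frac{n-k}2)& k\text{ even},\\[3pt]
2^k\pi^{n/2}\,\Gamma(\frac{k+1}2)/\Gamma(\frac{n-k+1}2)& k\text{ odd}.
\end{cases}
\end{equation}
Here $\omega$ is the area of the unit sphere $\Sp^{n-1}$. Fontana \cite{F}
showed that the same exponent is optimal on closed manifolds.

When the volume is infinite, the exponential has to be replaced by a truncation
$E_s(t)=\sum_{j\ge s}t^j/j!$. In hyperbolic space, inequalities of this kind are
due to Mancini and Sandeep \cite{MS}, Karmakar and Sandeep \cite{KS}, and Fontana
and Morpurgo \cite{FM2}, among others. For $k=1$ on Hadamard manifolds, see Yang,
Su and Kong \cite{YSK}, and Fontana, Morpurgo and Qin \cite{FMQ}, who completed
the argument of \cite{YSK} under a lower curvature bound. The result for general
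$k$, which we reprove here, is the main theorem of Bertrand and Sandeep \cite{BS}.

\begin{thm}\label{main}
Let $(M,g)$ be a Hadamard manifold of dimension $n$ with $\mathrm{Sec}\le-a^2$
and $\mathrm{Ric}\ge-(n-1)b^2$, where $a,b>0$. Let $1\le k<n$ and $\beta>0$. Then
\[
\sup_{u\in C_c^k(M),\ \|\nabla^ku\|_p\le1}\ \int_M
E_{\lceil p-1\rceil}\big(\beta|u|^q\big)\,d\mu<\infty
\]
if and only if $\beta\le\beta_0(k,n)$. For such $\beta$ the supremum is bounded
in terms of $n,k,a,b$ alone.
\end{thm}

The proof in \cite{BS} constructs the Green function, expands its gradient at the
pole with the help of Yau's gradient estimate, and controls the iterated kernels
and their rearrangements by induction. It then appeals to O'Neil's lemma, to the
abstract Adams inequality of \cite{FM1,FM2}, and to the boundedness of the Riesz
transform. Morpurgo and Qin \cite{MQ1} later obtained refinements with exact
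growth on these manifolds, using heat kernel comparison to bound Green kernels.
In \cite{MQ2} they treat $k=1,2$ on a wider class of manifolds through the
isoperimetric profile. The recently announced solution of the Cartan--Hadamard
conjecture \cite{O} also makes symmetrization available, at the cost of a deep
theorem.

We use no isoperimetric inequality, gradient estimate, Riesz transform or O'Neil
lemma, and we do not quote any Adams inequality. Like Adams, we bound $|u(x)|$ by
the integral of $|\nabla^ku|$ against a kernel. For even $k$ the kernel is a
single time integral of the heat kernel. The main new step concerns odd $k$: we
integrate the even kernel along the geodesic rays issuing from $x$
(Lemma~\ref{ray}). This preserves both the sharp pointwise bound and the
integrability at infinity, and it gives the Poincar\'e inequality as well. It
extends to higher order the representation used for $k=1$ in \cite{YSK,FMQ}. The
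exponential estimate then follows from H\"older's inequality and a
one-dimensional lemma. That lemma is a variant of the Adams--Garsia lemma
\cite[Lemma~1]{A} and is proved by the same strategy. The splitting which leads
to it, along a level set and a ball, is of the kind used in \cite{Q,MQ1}.

Section 2 collects the comparison theorems and proves the lemma on rays. The
kernels are constructed in Section 3, and Theorem~\ref{main} is proved in
Section 4.

\section{Notation and Preliminaries}

\subsection{Notation}
From now on $M$ is as in Theorem~\ref{main}, with distance $d$, measure $\mu$ and
balls $B(x,r)$. We set $d_x=d(x,\cdot)$, $\beta_0=\beta_0(k,n)$ and
$\alpha=(n-1)a$. The exponent conjugate to $\ell$ is $\ell'$. Unless otherwise
stated, $C$ denotes constants that depend only on $n,k,a,b$. In geodesic polar
coordinates $(r,\theta)\in(0,\infty)\times\Sp^{n-1}$ about a point $x$ we write
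$d\mu=J_x(r,\theta)\,dr\,d\theta$.

The nonincreasing rearrangement of a function $f$ is
$f^*(t)=\inf\{s\ge0:\mu(|f|>s)\le t\}$. It is equimeasurable with $|f|$, and so
\begin{equation}\label{cheb}
f^*(t)\le t^{-1/p}\|f\|_p .
\end{equation}
Finally, \eqref{beta} gives
\begin{equation}\label{gamma}
\gamma_1=\omega,\quad \gamma_2=(n-2)\omega,\quad
\gamma_{j+1}=j\gamma_j,\quad \gamma_{j+2}=j(n-2-j)\gamma_j\qquad(j\ge2\text{ even}),
\end{equation}
whenever the indices are less than $n$.

\subsection{Comparison theorems}
We quote two classical results. The first is due to G\"unther and Bishop; see
\cite[Chapter~III]{Ch}.

\begin{thm}\label{vol}
For all $x,r,\theta$ we have $\partial_r\log J_x\ge\alpha\coth(ar)$ and
\[
\Big(\frac{\sinh ar}{a}\Big)^{n-1}\le J_x(r,\theta)\le
\Big(\frac{\sinh br}{b}\Big)^{n-1}.
\]
\end{thm}

Since $\coth t\ge\max\{1,1/t\}$, the first inequality gives
\begin{equation}\label{ratio}
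\frac{J_x(s,\theta)}{J_x(r,\theta)}\le
\min\Big\{\Big(\frac sr\Big)^{n-1},\,e^{-\alpha(r-s)}\Big\}\qquad(0<s\le r).
\end{equation}
The upper bound gives $J_x\le r^{n-1}(1+Cr^2)$ for $r\le1$. Hence, for
$0<\rho\le r\le1$,
\begin{equation}\label{balls}
\int_{B(x,r)}d_x^{\,k-n}\,d\mu\le Cr^k,\qquad
\int_{B(x,r)\setminus B(x,\rho)}d_x^{-n}\,d\mu\le\omega\log\frac r\rho+C .
\end{equation}
The Ricci bound will enter only through \eqref{balls}.

Let $P_t=e^{t\Delta}$ be the heat semigroup. Its kernel $h_t(x,y)$ is positive
and symmetric, and $\int_Mh_t(x,\cdot)\,d\mu\le1$; see \cite{G}. The second result
is due to Debiard, Gaveau and Mazet \cite{DGM}; see also \cite[Section~4.5]{H}.

\begin{thm}\label{heat}
On any Hadamard manifold of dimension $n$,
\[
h_t(x,y)\le(4\pi t)^{-n/2}e^{-d(x,y)^2/4t}.
\]
\end{thm}

This is an instance of the maximum principle: the right-hand side is a
supersolution of the heat equation because $\Delta d_x\ge(n-1)/d_x$.

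\subsection{Poincar\'e type inequalities}
For $x\in M$ and a measurable $\phi\ge0$, define in polar coordinates about $x$
\[
R_x\phi(r,\theta)=\frac1{J_x(r,\theta)}\int_0^r\phi(s,\theta)J_x(s,\theta)\,ds .
\]

\begin{lem}\label{ray}
The operator $R_x$ has the following properties.
\begin{enumerate}
\item[(i)] $\int_M\phi\,|v|\,d\mu\le\int_MR_x\phi\,|\nabla v|\,d\mu$ for all
$v\in C_c^1(M)$.
\item[(ii)] If $\phi\le d_x^{\,j-n}$ with $j>0$, then
$R_x\phi\le d_x^{\,j+1-n}/j$.
\item[(iii)] $\|R_x\phi\|_\ell\le(\ell'/\alpha)\|\phi\|_\ell$ for
$1<\ell<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), insert $|v(s,\theta)|\le\int_s^\infty|\nabla v|(r,\theta)\,dr$ in
$\iint\phi|v|J_x\,ds\,d\theta$ and exchange the integrations in $s$ and $r$. For
(ii), the first bound in \eqref{ratio} gives
$R_x\phi\le r^{1-n}\int_0^rs^{j-1}ds$. For (iii), the second bound in
\eqref{ratio} gives, along each ray,
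\[
\big(J_x^{1/\ell}R_x\phi\big)(r)\le
\int_0^re^{-\alpha(r-s)/\ell'}\big(J_x^{1/\ell}\phi\big)(s)\,ds .
\]
This is a convolution with a function of integral $\ell'/\alpha$. Apply Young's
inequality in $L^\ell(dr)$, raise to the power $\ell$ and integrate in $\theta$.
\end{proof}

Taking $\phi=|v|^{\ell-1}$ in (i), and using H\"older's inequality and (iii) with
exponent $\ell'$, we recover the inequality of McKean \cite{Mc} and Strichartz
\cite{St}:
\begin{equation}\label{mckean}
\|v\|_\ell\le\frac\ell\alpha\,\|\nabla v\|_\ell\qquad(v\in C_c^1(M),\ 1<\ell<\infty).
\end{equation}
For $\ell=2$ it says that the spectrum of $-\Delta$ lies in $[\alpha^2/4,\infty)$,
so $\|P_t\|_{2\to2}\le e^{-\alpha^2t/4}$. As $P_t$ is a contraction on $L^1$ and on
$L^\infty$, interpolation gives $c_\ell=c_\ell(\alpha)>0$ such that
\begin{equation}\label{decay}
\|P_t\|_{\ell\to\ell}\le e^{-c_\ell t}\qquad(1<\ell<\infty).
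\end{equation}

\section{Green's function}

The next theorem contains all that we need about the inverse of $\nabla^k$. Note
that the pointwise bound has the Euclidean constant and no error term.

\begin{thm}\label{kernel}
Let $\ell=1+1/n$. For every $x\in M$ there is a function $K_x\ge0$ with
\begin{equation}\label{K}
K_x\le\gamma_k^{-1}d_x^{\,k-n},\qquad \|K_x\|_\ell\le C,
\end{equation}
such that every $u\in C_c^k(M)$ satisfies
\begin{equation}\label{rep}
|u(x)|\le\int_MK_x\,|\nabla^ku|\,d\mu\qquad\text{for almost every }x.
\end{equation}
Moreover, $\|u\|_p\le C\|\nabla^ku\|_p$ for all $u\in C_c^k(M)$.
\end{thm}

\begin{proof}
{\it Case 1: $k=1$.} Take $K_x=1/(\omega J_x)$. Averaging
$|u(x)|\le\int_0^\infty|\nabla u|(r,\theta)\,dr$ over $\theta$ gives \eqref{rep}.
By Theorem~\ref{vol}, $J_x\ge r^{n-1}$ and
\[
\|K_x\|_\ell^\ell=\omega^{-\ell}\iint J_x^{-1/n}\,dr\,d\theta
\le C\int_0^\infty(\sinh ar)^{-(n-1)/n}\,dr\le C .
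\]
This proves \eqref{K}, and the last assertion is \eqref{mckean}.

\medskip
{\it Case 2: $k=2m$.} Take for $K_x$ the Green function of $(-\Delta)^m$,
\[
G_x=\frac1{\Gamma(m)}\int_0^\infty t^{m-1}h_t(x,\cdot)\,dt .
\]
Since the spectrum of $-\Delta$ is bounded away from $0$, the spectral theorem
gives
\[
u=\frac1{\Gamma(m)}\int_0^\infty t^{m-1}P_t(-\Delta)^mu\,dt\qquad(u\in C_c^{2m}(M)).
\]
This implies \eqref{rep} and, by \eqref{decay}, $\|u\|_p\le C\|\Delta^mu\|_p$.
Theorem~\ref{heat} and the substitution $s=d_x^2/4t$ give
\[
G_x\le\frac{\Gamma(\frac n2-m)}{4^m\pi^{n/2}\Gamma(m)}\,d_x^{\,2m-n}
=\gamma_{2m}^{-1}d_x^{\,2m-n}.
\]
Next, $h_t(x,\cdot)$ has integral at most $1$ and is bounded by $t^{-n/2}$. As
$\ell'=n+1$, it follows that $\|h_t(x,\cdot)\|_\ell\le t^{-n/(2n+2)}$. Writing
$h_t(x,\cdot)=P_{t/2}h_{t/2}(x,\cdot)$ and using \eqref{decay}, we get
\[
\|G_x\|_\ell\le C\int_0^\infty t^{m-1-n/(2n+2)}e^{-c_\ell t/2}\,dt\le C .
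\]

\medskip
{\it Case 3: $k=2m+1$ with $m\ge1$.} Take $K_x=R_xG_x$, with $G_x$ as in Case 2,
and put $v=\Delta^mu\in C_c^1(M)$. By Case 2 and Lemma~\ref{ray}(i), for almost
every $x$,
\[
|u(x)|\le\int_MG_x|v|\,d\mu\le\int_MK_x|\nabla v|\,d\mu ,
\]
which is \eqref{rep}. Since $\gamma_k=2m\gamma_{2m}$, the two bounds in \eqref{K}
follow from parts (ii) and (iii) of the same lemma. Finally,
$\|u\|_p\le C\|v\|_p\le C\|\nabla v\|_p$ by \eqref{decay}, as in Case 2, and
\eqref{mckean}.
\end{proof}

\begin{rem}
In the arXiv version of \cite{BS}, the kernel of odd order $k\ge3$ is the
composition of the kernel of order $k-1$ with $|\nabla G|$, where $G$ is the Green
function of $-\Delta$. This discards a cancellation that is needed to reach
$\beta_0$. Indeed, in $\R^n$ and for $k=3$ the composition equals
$|x-y|^{3-n}/((n-3)\omega)$, whereas $\gamma_3=2(n-2)\omega$. The kernel $R_xG_x$
has no such loss.
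\end{rem}

\section{Proof of the theorem}

\subsection{Symmetrization}
Fix $u\in C_c^k(M)$ with $\|\nabla^ku\|_p\le1$, and set
\[
f=|\nabla^ku|,\qquad w(\tau)=\beta_0^{1/q}\,u^*(e^{-\tau}).
\]

\begin{lem}\label{split}
There are a constant $A=A(n,k,a,b)\ge1$ and a function $L:[0,\infty)\to[0,1]$ such
that, whenever $0\le\sigma\le\tau$,
\begin{equation}\label{w}
w(\tau)\le(\sigma+A)^{1/q}\big(1-L(\sigma)\big)^{1/p}
+A(\tau-\sigma+1)^{1/q}L(\sigma)^{1/p}.
\end{equation}
\end{lem}

\begin{proof}
Put $r=e^{-\sigma/n}$ and $\rho=e^{-\tau/n}$, so that $\rho\le r\le1$. Since $\mu$
is infinite and has no atoms, there is a set $F$ of measure $r^n$ with
$f\ge f^*(r^n)$ on $F$ and $f\le f^*(r^n)$ off $F$. Let
$L=L(\sigma)=\int_Ff^p\,d\mu$. Then
\begin{equation}\label{offF}
\int_{M\setminus F}f^p\,d\mu\le1-L,\qquad f\le r^{-k}L^{1/p}\ \text{ off }F .
\end{equation}

Fix $x$, and write $H=\beta_0^{1/q}K_x$ and $B_s=B(x,s)$. By \eqref{beta} and
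\eqref{K} we have $H^q\le(n/\omega)d_x^{-n}$. Outside $B_1$ the function $H$ is
therefore bounded, so $H^q\le CH^\ell$ there, because $q>\ell=1+1/n$. Thus
\eqref{balls} and \eqref{K} give
\begin{gather*}
\int_{M\setminus B_r}H^q\,d\mu\le\sigma+C,\qquad\int_{B_r}H\,d\mu\le Cr^k,\\
\int_{F\setminus B_\rho}H^q\,d\mu\le\int_{B_r\setminus B_\rho}H^q\,d\mu
+Cr^{-n}\mu(F)\le\tau-\sigma+C .
\end{gather*}
Now split $\int_MHf\,d\mu$ over the four sets
\[
M\setminus(F\cup B_r),\qquad B_r\setminus F,\qquad F\setminus B_\rho,\qquad
F\cap B_\rho .
\]
By \eqref{rep}, \eqref{offF}, H\"older's inequality and the three bounds above, we
obtain for almost every $x$
\begin{equation}\label{four}
\beta_0^{1/q}|u(x)|\le(\sigma+C)^{1/q}(1-L)^{1/p}+CL^{1/p}
+(\tau-\sigma+C)^{1/q}L^{1/p}+CW(x),
\end{equation}
where
\[
W(x)=\int_{F\cap B(x,\rho)}d(x,y)^{k-n}f(y)\,d\mu(y).
\]
Only the last term of \eqref{four} depends on $x$. By H\"older's inequality and
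\eqref{balls},
\[
W(x)^p\le C\rho^{k(p-1)}\int_{F\cap B(x,\rho)}d(x,y)^{k-n}f(y)^p\,d\mu(y).
\]
Integrating in $x$ and using \eqref{balls} once more, we get
$\|W\|_p^p\le C\rho^{kp}L=Ce^{-\tau}L$. Hence $W^*(e^{-\tau})\le CL^{1/p}$ by
\eqref{cheb}, and \eqref{w} follows by taking rearrangements in \eqref{four}.
\end{proof}

\subsection{A one-dimensional lemma}

\begin{lem}\label{oned}
Let $A\ge1$. If a measurable function $w\ge0$ and a function
$L:[0,\infty)\to[0,1]$ satisfy \eqref{w} for all $0\le\sigma\le\tau$, then
\[
\int_0^\infty e^{w(\tau)^q-\tau}\,d\tau\le C(p,A).
\]
\end{lem}

\begin{proof}
In this proof the constants depend on $p$ and $A$. Let $D(\tau)=\tau-w(\tau)^q$.
H\"older's inequality for a sum of two terms, applied to \eqref{w} with
$\sigma=\tau$, gives $D\ge-A-A^q$. Therefore
\[
\int_0^\infty e^{-D}\,d\tau=\int_{-A-A^q}^\infty e^{-\lambda}\,|Z_\lambda|\,d\lambda,
\qquad Z_\lambda=\{\tau\ge0:D(\tau)\le\lambda\},
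\]
and it suffices to show that $|Z_\lambda|\le C\lambda$ for $\lambda\ge1$.

Let $\tau\in Z_\lambda$ and $0\le\sigma\le\tau$. Then
$w(\tau)\ge(\tau-\lambda)_+^{1/q}$, so $\tau-\lambda\le\tau^{1/p}w(\tau)$. Multiply
\eqref{w} by $\tau^{1/p}$ and apply $X^{1/q}Y^{1/p}\le X/q+Y/p$ to the first term,
with $X=\sigma+A$ and $Y=\tau(1-L(\sigma))$. This yields
\begin{equation}\label{young}
\frac{\tau-\sigma}q+\frac{\tau L(\sigma)}p\le
\lambda+A+A(\tau-\sigma+1)^{1/q}\big(\tau L(\sigma)\big)^{1/p}.
\end{equation}
The choice $\sigma=\tau$ shows, since $p>1$, that $\tau L(\tau)\le C\lambda$ for
every $\tau\in Z_\lambda$.

Now let $0<\sigma<\tau$ both lie in $Z_\lambda$. By what we have just proved,
$\tau L(\sigma)\le C\lambda\tau/\sigma$. By Young's inequality, the last term of
\eqref{young} is at most $(\tau-\sigma+1)/(2q)+C\tau L(\sigma)$. Consequently, for
some $C_1=C_1(p,A)$,
\[
\tau-\sigma\le C_1\lambda\,\tau/\sigma .
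\]
If $\sigma\ge2C_1\lambda$, this gives first $\tau\le2\sigma$ and then
$\tau-\sigma\le2C_1\lambda$. So $Z_\lambda\cap[2C_1\lambda,\infty)$ has diameter at
most $2C_1\lambda$, and $|Z_\lambda|\le4C_1\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
{\it The inequality.} It is enough to consider $\beta=\beta_0$. With $u$ as above,
Lemmas~\ref{split} and \ref{oned} give
\[
\int_0^1e^{\beta_0u^*(t)^q}\,dt=\int_0^\infty e^{w(\tau)^q-\tau}\,d\tau\le C .
\]
For $t\ge1$ we have $u^*(t)\le\|u\|_p\le C$, by \eqref{cheb} and
Theorem~\ref{kernel}. Since $q\lceil p-1\rceil\ge p$, it follows that
$E_{\lceil p-1\rceil}(\beta_0u^*(t)^q)\le Cu^*(t)^p$ for $t\ge1$. Hence
\[
\int_ME_{\lceil p-1\rceil}(\beta_0|u|^q)\,d\mu
\le\int_0^1e^{\beta_0u^*(t)^q}\,dt+C\int_1^\infty u^*(t)^p\,dt
\le C+C\|u\|_p^p\le C .
\]

\medskip
{\it Sharpness.} As in \cite{Mo,A,F}, we test with truncated logarithms. Identify
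$M$ with $\R^n$ through normal coordinates $z$ at some point; the constants may now
depend on this choice. For the Euclidean operators, the formulas
$\Delta\log|z|=(n-2)|z|^{-2}$ and $\Delta|z|^{-j}=-j(n-2-j)|z|^{-j-2}$, together
with \eqref{gamma}, give $|\nabla^k\log|z||=(\gamma_k/\omega)|z|^{-k}$. The
Riemannian operator $\nabla^k$ has smooth coefficients and no term of order zero,
and its coefficients of order $k$ are the Euclidean ones at $z=0$. Thus on $M$, for
$0<|z|\le1$,
\begin{equation}\label{log}
\big|\nabla^k\log|z|\big|=\frac{\gamma_k}\omega|z|^{-k}\big(1+O(|z|)\big),\qquad
d\mu=\big(1+O(|z|)\big)\,dz .
\end{equation}
Choose $\chi\in C_c^\infty(\R^n)$ equal to $1$ for $|z|\le1$. Choose also
$\eta\in C^\infty(\R^n)$ with $\eta\ge0$ for $|z|\le1$ and $\eta=-\log|z|$ for
$|z|\ge1$. For $0<\varepsilon<1$ put $T=\log(1/\varepsilon)$ and
\[
u_\varepsilon(z)=\chi(z)\big(T+\eta(z/\varepsilon)\big).
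\]
For $|z|\ge\varepsilon$ we have $u_\varepsilon=-\chi\log|z|$. For
$|z|\le\varepsilon$ we have $u_\varepsilon\ge T$ and
$|\nabla^ku_\varepsilon|\le C\varepsilon^{-k}$. So, by \eqref{log},
\[
\|\nabla^ku_\varepsilon\|_p^p=\omega^{1-p}\gamma_k^p\,T+O(1)
=(\beta_0/n)^{p-1}T+O(1).
\]
The normalized function $v_\varepsilon=u_\varepsilon/\|\nabla^ku_\varepsilon\|_p$
therefore satisfies $\beta v_\varepsilon^q\ge(n\beta/\beta_0+o(1))T$ on the ball
$|z|\le\varepsilon$, whose measure is at least $(\omega/n)e^{-nT}$. If
$\beta>\beta_0$, the integral of $E_{\lceil p-1\rceil}(\beta|v_\varepsilon|^q)$
over this ball tends to infinity as $\varepsilon\to0$. \qed

\begin{thebibliography}{99}

\bibitem{A} D.~R. Adams. {\it A sharp inequality of J. Moser for higher order
derivatives}, Ann. of Math. (2) 128 (1988), 385--398.

\bibitem{BS} J. Bertrand, K. Sandeep. {\it Adams inequality on pinched Hadamard
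manifolds}, arXiv:1809.00879.

\bibitem{Ch} I. Chavel. {\it Eigenvalues in Riemannian geometry}, Academic Press,
1984.

\bibitem{DGM} A. Debiard, B. Gaveau, E. Mazet. {\it Th\'eor\`emes de comparaison en
g\'eom\'etrie riemannienne}, Publ. Res. Inst. Math. Sci. 12 (1976), 391--425.

\bibitem{F} L. Fontana. {\it Sharp borderline Sobolev inequalities on compact
Riemannian manifolds}, Comment. Math. Helv. 68 (1993), 415--454.

\bibitem{FM1} L. Fontana, C. Morpurgo. {\it Adams inequalities on measure spaces},
Adv. Math. 226 (2011), 5066--5119.

\bibitem{FM2} L. Fontana, C. Morpurgo. {\it Sharp Adams and Moser--Trudinger
inequalities on $\R^n$ and other spaces of infinite measure}, arXiv:1504.04678.

\bibitem{FMQ} L. Fontana, C. Morpurgo, L. Qin. {\it Moser--Trudinger inequalities:
from local to global}, arXiv:2408.06989.

\bibitem{G} A. Grigor'yan. {\it Heat kernel and analysis on manifolds}, American
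Mathematical Society and International Press, 2009.

\bibitem{H} E.~P. Hsu. {\it Stochastic analysis on manifolds}, Graduate Studies in
Mathematics 38, American Mathematical Society, 2002.

\bibitem{KS} D. Karmakar, K. Sandeep. {\it Adams inequality on the hyperbolic
space}, J. Funct. Anal. 270 (2016), 1792--1817.

\bibitem{MS} G. Mancini, K. Sandeep. {\it Moser--Trudinger inequality on conformal
discs}, Commun. Contemp. Math. 12 (2010), 1055--1068.

\bibitem{Mc} H.~P. McKean. {\it An upper bound to the spectrum of $\Delta$ on a
manifold of negative curvature}, J. Differential Geom. 4 (1970), 359--366.

\bibitem{MQ1} C. Morpurgo, L. Qin. {\it Sharp Adams inequalities with exact growth
conditions on metric measure spaces and applications}, arXiv:2211.02991.

\bibitem{MQ2} C. Morpurgo, L. Qin. {\it Sharp Sobolev and Moser--Trudinger
inequalities on noncompact Riemannian manifolds with Ricci curvature bounded
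below}, arXiv:2602.09677.

\bibitem{Mo} J. Moser. {\it A sharp form of an inequality by N. Trudinger}, Indiana
Univ. Math. J. 20 (1970/71), 1077--1092.

\bibitem{O} OpenAI. {\it Generalized Cartan--Hadamard isoperimetry and Euclidean
equality rigidity}, preprint, September 2026, \url{github.com/openai/math}.

\bibitem{Po} S.~I. Poho\v{z}aev. {\it The Sobolev imbedding in the case $pl=n$},
Proc. Tech. Sci. Conf. on Adv. Sci. Research 1964--1965, Mathematics Section,
Moskov. Energet. Inst., Moscow (1965), 158--170.

\bibitem{Q} L. Qin. {\it Adams inequalities with exact growth condition for
Riesz-like potentials on $\R^n$}, arXiv:2109.08506.

\bibitem{St} R.~S. Strichartz. {\it Analysis of the Laplacian on the complete
Riemannian manifold}, J. Funct. Anal. 52 (1983), 48--79.

\bibitem{Tr} N.~S. Trudinger. {\it On imbeddings into Orlicz spaces and some
applications}, J. Math. Mech. 17 (1967), 473--483.

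\bibitem{YSK} Q. Yang, D. Su, Y. Kong. {\it Sharp Moser--Trudinger inequalities on
Riemannian manifolds with negative curvature}, Ann. Mat. Pura Appl. (4) 195 (2016),
459--471.

\end{thebibliography}

\end{document}
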